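# A short, self-contained proof of the asymptotic formula for the Mahler measure of the Rudin–Shapiro polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Erdélyi's theorem that the Rudin–Shapiro polynomials of length $n=2^k$ have Mahler measure asymptotic to $\sqrt{2n/e}$. Differentiating the defining recursion shows that these polynomials are steep wherever they are small, which controls the singularity of the logarithm. A comparison of degrees gives a short proof of Rodgers's distribution theorem, which the earlier proof quotes. No result on Rudin–Shapiro polynomials is assumed.

## 1. Introduction

The Rudin–Shapiro polynomials are defined by $P_0=Q_0=1$ and
$$P_{k+1}(z)=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z)=P_k(z)-z^{2^k}Q_k(z).$$
Throughout, $n=2^k$, and $m$ is normalized Lebesgue measure on the unit circle $\mathbb T$. The Mahler measure of a polynomial $f$ is $M_0(f)=\exp\int_{\mathbb T}\log|f|\,dm$.

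**Theorem** (Erdélyi [4]).
$$\lim_{k\to\infty}\frac{M_0(P_k)}{\sqrt n}=\lim_{k\to\infty}\frac{M_0(Q_k)}{\sqrt n}=\sqrt{\frac2e}.$$

Put $p_k=P_k/\sqrt{2n}$ and $q_k=Q_k/\sqrt{2n}$. The theorem follows in a few lines from two propositions. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R$.

**Proposition 1** (small values). *Let $C=2000$. For every $k\ge0$, every $\delta>0$ and every bounded interval $I$ with $|I|\ge1/n$,*
$$\bigl|\{t\in I:|p_k(e^{it})|\le\delta\}\bigr|\le C\delta\,|I|.$$
*The same holds for $q_k$.*

**Proposition 2** (Rodgers [7]). *For every continuous function $g$ on $[0,1]$,*
$$\lim_{k\to\infty}\int_{\mathbb T} g(|p_k|^2)\,dm=\int_0^1g(\xi)\,d\xi.$$
*The same holds for $q_k$.*

### Previous work

Saffari conjectured both Proposition 2 and the theorem. Doche and Habsieger [2] verified Proposition 2 for $g(\xi)=\xi^d$ with $d\le26$. Rodgers [7] proved it in general, using the representation theory of $SU(2)$. Erdélyi proved $M_0(P_k)\ge c\sqrt n$ in [3], and the theorem in [4].

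The proof in [4] is the only earlier one I know. It quotes Proposition 2, together with a lower bound from [3] for $|P_k|$ at certain roots of unity. It then controls the logarithmic singularity through a chain of fourteen lemmas (in the arXiv version). These count zeros in discs by Jensen's formula, apply the Bernstein and Bernstein–Szegő inequalities, estimate a trapezoid-rule error for each zero, and sum the errors over dyadic annuli.

### What is new

1. **Proposition 1 replaces that whole analysis.** Its proof uses only the product rule and Taylor's formula. It needs no information about zeros, no polynomial inequality and nothing from [3]. A reader who accepts Rodgers's theorem, as [4] does, needs only Sections 2 and 4.

2. **Proposition 2 gets a short proof.** The matrix product, the finite-dimensional averaging operator and the $L^2$ argument leading to (6) are adapted from Rodgers [7, §2]. He then solves a linear system built from the matrix entries of the irreducible representations of $SU(2)$. We replace this step by a comparison of degrees, and use no representation theory.

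3. **The proof gives more.** Section 5 deduces the asymptotics of negative moments. It also gives a lower bound for the Mahler measure on short arcs, answering a question of Erdélyi [5, Problem 5.4].

Controlling small values by lower bounds on derivatives is a familiar strategy. It is used in [1] for a cosine polynomial built from $P_k$ and $Q_k$, and in [6] for Fekete polynomials. The point here is that the recursion gives such a bound directly, for the first derivative.

### The recursion in matrix form

Let
$$H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad G(z)=H\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad v_0=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.$$
Then $H^{-1}=H$, and the recursion says that
$$\begin{pmatrix}p_k(z)\\q_k(z)\end{pmatrix}=G(z^{2^{k-1}})\cdots G(z^2)\,G(z)\,v_0. \tag{1}$$
For $z\in\mathbb T$ the matrix $G(z)$ is unitary, so $|p_k|^2+|q_k|^2=1$ on $\mathbb T$.

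## 2. Small values: proof of Proposition 1

Centre the frequencies by setting, for real $t$,
$$v_k(t)=\begin{pmatrix}a_k(t)\\b_k(t)\end{pmatrix}=e^{-i(n-1)t/2}\begin{pmatrix}p_k(e^{it})\\q_k(e^{it})\end{pmatrix},\qquad A_k(t)=H\begin{pmatrix}e^{-int/2}&0\\0&e^{int/2}\end{pmatrix}.$$
Then $v_k$ is a unit vector, $A_k$ is unitary, and $v_{k+1}=A_kv_k$. With
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
we have $HZ=XH$, and hence
$$A_k'=-\frac{in}2A_kZ=-\frac{in}2XA_k. \tag{2}$$

**Step 1: upper bounds.** In the Euclidean norm,
$$\|v_k'\|\le\frac{3n}8,\qquad \|v_k''\|\le\frac{n^2}4. \tag{3}$$
For the first bound, differentiate $v_{k+2}=A_{k+1}A_kv_k$. Using the first form of (2) for $A_{k+1}$ and the second for $A_k$, we get
$$v_{k+2}'=A_{k+1}A_kv_k'-\frac{in}2A_{k+1}(2Z+X)v_{k+1}.$$
The matrix $2Z+X=\begin{pmatrix}2&1\\1&-2\end{pmatrix}$ is $\sqrt5$ times an orthogonal matrix, so
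$$\|v_{k+2}'\|\le\|v_k'\|+\frac{\sqrt5}2\,n.$$
Since $\|v_0'\|=0$, $\|v_1'\|=\frac12$ and $\frac38+\frac{\sqrt5}2<4\cdot\frac38$, the first bound follows by induction.

For the second, note that $A_j'$ and $A_j''$ have operator norms $2^{j-1}$ and $(2^{j-1})^2$. The product rule applied to $v_k=A_{k-1}\cdots A_0v_0$ gives
$$\|v_k''\|\le\Bigl(\sum_{j=0}^{k-1}2^{j-1}\Bigr)^2\le \frac{n^2}4.$$

**Step 2: where $a_k$ is small, it is steep.** We claim that
$$|a_k(t)|\le\frac12\quad\Longrightarrow\quad|a_k'(t)|\ge\frac n{40}. \tag{4}$$
This is vacuous for $k=0$. For $k\ge1$, (2) gives
$$v_k'=-\frac{in}4Xv_k+A_{k-1}v_{k-1}'.$$
The first coordinate of $Xv_k$ is $b_k$, and by (3) the last term has norm at most $3n/16$. Hence $|a_k'|\ge\frac n4\bigl(|b_k|-\frac34\bigr)$. If $|a_k|\le\frac12$, then $|b_k|\ge\frac{\sqrt3}2>\frac34+\frac1{10}$, which proves (4).

**Step 3: the measure estimate.** We may assume $\delta\le\frac12$. Let $E=\{t\in\mathbb R:|a_k(t)|\le\delta\}$. Suppose that $s,t\in E$ and $h=|s-t|\le1/(10n)$. Taylor's formula, with (3) and (4), gives
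$$2\delta\ge|a_k(s)-a_k(t)|\ge\frac n{40}h-\frac{n^2}8h^2\ge\frac n{80}h.$$
So $E$ meets any interval of length $1/(10n)$ in a set of diameter, and hence measure, at most $160\delta/n$. The interval $I$ is covered by at most $10n|I|+1\le11n|I|$ such intervals. Therefore $|E\cap I|\le1760\,\delta|I|$.

Exchanging $a_k$ and $b_k$ in Steps 2 and 3 gives the result for $q_k$. ∎

## 3. The limiting distribution: proof of Proposition 2

By the Weierstrass approximation theorem, it suffices to take $g(\xi)=\xi^d$ for a fixed integer $d\ge1$.

Let $S$ be the unit sphere of row vectors $u=(x,y)\in\mathbb C^2$. Its normalized surface measure $\sigma$ is invariant under unitary maps. Integrals and $L^2$ norms on $\mathbb T\times S$ refer to $m\times\sigma$. Put
$$e_{rs}(x,y)=x^{d-r}y^r\,\bar x^{\,d-s}\bar y^{\,s}\qquad(0\le r,s\le d).$$
The monomials $z^je_{rs}(u)$, $j\in\mathbb Z$, are linearly independent on $\mathbb T\times S$, because any linear relation extends by homogeneity to $\mathbb T\times\mathbb C^2$. Let $V$ be the complex span of those with $|j|\le d$. This space is finite-dimensional, is preserved by the substitution $u\mapsto uH$, and contains $1=(|x|^2+|y|^2)^d$.

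**Step 1: an averaging operator.** For $F\in V$ define
$$(LF)(z,u)=\frac12\sum_{w^2=z}F(w,uG(w)).$$
Thus $(LF)(w^2,u)$ is the even part, in $w$, of $\widetilde F(w,u):=F(w,uG(w))$.

Since $e_{rs}(uG(w))=w^{r-s}e_{rs}(uH)$, the function $\widetilde F$ is a combination of monomials $w^je_{rs}(u)$ with $|j|\le2d$. So $L$ maps $V$ into $V$.

Since $G(w)$ is unitary, $\widetilde F$ has the same integral and the same $L^2$ norm as $F$. Its even and odd parts are orthogonal, and the map $w\mapsto w^2$ preserves $m$. Therefore
$$\int LF=\int F,\qquad \|LF\|_2\le\|F\|_2, \tag{5}$$
and the norms are equal only if $\widetilde F$ is even in $w$.

**Step 2: if $F\in V\setminus\{0\}$ and $LF=\lambda F$ with $|\lambda|\ge1$, then $F$ is constant.** The norms in (5) must be equal, so $\widetilde F$ equals its even part:
$$F(w,uG(w))=\lambda F(w^2,u). \tag{6}$$
Define
$$\Phi(z,x,y)=F\Bigl(z,\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\Bigr)=\sum_{j,r,s}c_{jrs}\,z^je_{rs}(x,y).$$
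Taking $u=(x,\bar wy)H$ in (6), so that $uG(w)=(x,y)$, we obtain
$$F(w,x,y)=\lambda\,\Phi(w^2,x,\bar wy)=\lambda\sum_{j,r,s}c_{jrs}\,w^{2j-(r-s)}e_{rs}(x,y). \tag{7}$$
The middle expression shows that $F(-w,x,-y)=F(w,x,y)$. Hence $\Phi(-z,y,x)=\Phi(z,x,y)$, that is,
$$c_{j,\,d-r,\,d-s}=(-1)^jc_{jrs}. \tag{8}$$

Now compare degrees. Let $N$ be the largest absolute value of an exponent of the first variable in $F$. The corresponding number for $\Phi$ is also $N$, since $F$ and $\Phi$ differ by a fixed invertible substitution in $u$.

Distinct triples $(j,r,s)$ give distinct monomials in (7), so nothing cancels there. If $c_{jrs}\ne0$, then by (8) both exponents $2j-(r-s)$ and $2j+(r-s)$ occur in $F$. Consequently
$$2|j|+|r-s|\le N\qquad\text{whenever }c_{jrs}\ne0.$$
Choosing a term with $|j|=N$ gives $N=0$. Then every nonzero term has $j=0$ and $r=s$.

Since $|y|^2=1-|x|^2$ on $S$, it follows that $\Phi=\varphi(|x|)$ for some function $\varphi$ on $[0,1]$. By (7), $F=\lambda\varphi(|x|)$. The definition of $\Phi$ now reads
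$$\varphi(|x|)=\lambda\,\varphi\bigl(|x+y|/\sqrt2\bigr).$$
Let $x,y$ vary with $|x|=|y|=1/\sqrt2$. The left side stays fixed, while $|x+y|/\sqrt2$ takes every value in $[0,1]$. So $\varphi$ is constant, and so is $F$.

**Step 3: iteration.** By (5), $L$ preserves the subspace $V_0=\{F\in V:\int F=0\}$. By Step 2, all its eigenvalues on $V_0$ have modulus less than $1$. As $V_0$ is finite-dimensional, $L^k\to0$ on $V_0$, in any norm. Since $L1=1$, we conclude that
$$L^kF\to\int F\quad\text{uniformly on }\mathbb T\times S,\qquad\text{for every }F\in V. \tag{9}$$
By induction on $k$,
$$(L^kF)(z,u)=\frac1n\sum_{w^n=z}F\bigl(w,\;uG(w^{2^{k-1}})\cdots G(w^2)G(w)\bigr).$$
Take $F(z,u)=|uv_0|^{2d}=2^{-d}|x+y|^{2d}$, which lies in $V$. At $u=(1,0)$, formula (1) shows that the right side is $\frac1n\sum_{w^n=z}|p_k(w)|^{2d}$. Integrating over $z$, and using (9) and the unitary invariance of $\sigma$, we get
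$$\lim_{k\to\infty}\int_{\mathbb T}|p_k|^{2d}\,dm=\int_S|uv_0|^{2d}\,d\sigma=\int_S|x|^{2d}\,d\sigma=\frac1{d+1}.$$
For the last equality, write $(|x|,|y|)=(\cos\theta,\sin\theta)$. Under $\sigma$ the angle $\theta$ has density $2\sin\theta\cos\theta$ on $[0,\pi/2]$, so $|x|^2$ is uniform on $[0,1]$.

Evaluating at $u=(0,1)$ instead gives the result for $q_k$. ∎

## 4. Proof of the theorem

Fix $0<\varepsilon<1$. By Fubini's theorem and Proposition 1 with $I=[0,2\pi]$,
$$0\le\int_{\mathbb T}\log\max(|p_k|,\varepsilon)\,dm-\int_{\mathbb T}\log|p_k|\,dm=\int_0^\varepsilon m\{|p_k|\le\delta\}\,\frac{d\delta}\delta\le C\varepsilon$$
for every $k$. By Proposition 2,
$$\lim_{k\to\infty}\int_{\mathbb T}\log\max(|p_k|,\varepsilon)\,dm=\int_0^1\log\max(\sqrt\xi,\varepsilon)\,d\xi=\frac{\varepsilon^2-1}2.$$
Letting $k\to\infty$ and then $\varepsilon\to0$ gives $\int_{\mathbb T}\log|p_k|\,dm\to-\frac12$. That is,
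$$\frac{M_0(P_k)}{\sqrt{2n}}\to e^{-1/2}.$$
The same argument applies to $Q_k$. ∎

## 5. Two by-products

Both corollaries also hold for $Q_k$ and $q_k$, with the same proofs.

**Corollary 3.** *If $\beta-\alpha\ge1/n$, then*
$$\exp\Bigl(\frac1{\beta-\alpha}\int_\alpha^\beta\log|P_k(e^{it})|\,dt\Bigr)\ge\frac{\sqrt{2n}}{2000\,e}.$$

*Proof.* By Fubini's theorem and Proposition 1, the mean of $-\log|p_k(e^{it})|$ over $[\alpha,\beta]$ is at most
$$\int_0^1\min(1,C\delta)\,\frac{d\delta}\delta=1+\log C.\qquad∎$$

Erdélyi [3] proved a bound of this form for arcs of length at least $(\log n)^{3/2}n^{-1/2}$. In [5, Problem 5.4] he asked whether it holds for all arcs of length at least $32\pi/n$. Corollary 3 shows that it does.

**Corollary 4.** *For $0<\gamma<1$,*
$$\lim_{k\to\infty}\int_{\mathbb T}|p_k|^{-\gamma}\,dm=\frac1{1-\gamma/2}.$$

*Proof.* Replacing $|p_k|$ by $\max(|p_k|,\varepsilon)$ lowers the integral by
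$$\gamma\int_0^\varepsilon m\{|p_k|\le\delta\}\,\delta^{-\gamma-1}\,d\delta\le\frac{C\gamma}{1-\gamma}\,\varepsilon^{1-\gamma}.$$
Apply Proposition 2 to the truncated integral and let $\varepsilon\to0$. The limit is $\int_0^1\xi^{-\gamma/2}\,d\xi$. ∎

By (1) and $H^{-1}=H$, we have $P_k(-1)=Q_k(1)=0$ for every odd $k$. So the range $\gamma<1$ in Corollary 4, and the first power of $\delta$ in Proposition 1, cannot be improved.
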